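\documentclass[pre,a4paper,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathrm E}
\newcommand{\GG}{\mathcal G}
\newcommand{\G}{\mathbb G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbf R}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[3]{\left\langle #1;\,#2,\,#3\right\rangle}

\begin{document}

\title{An exactly multiplicative S transform for non-hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multiplication law for the full quaternionic Green's function of a product of any number of free non-hermitian operators. The law consists of products of commuting scalars. It holds, with a unique solution, at every point of the complex plane and every positive value of the regulator, and it requires no assumption on means or moments. It yields a non-hermitian S transform which is exactly multiplicative and determines the Green's function. This transform exists precisely for the factors which can be cancelled from a free product. When the regulator is removed, the law becomes a pair of equations which joins Voiculescu's formula to the Haagerup--Larsen formula and gives both the spectral density and the eigenvector correlator.
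\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's S transform \cite{V87} turns the product of free random variables into a product of functions. It sees only the moments $\tau(A^k)$, and these do not determine the spectral distribution of a non-hermitian operator. That distribution is encoded in the $2\times2$, or quaternionic, Green's function \cite{JNPZ,FZ}, whose R transform is additive.

Burda, Janik and Nowak \cite{BJN} asked for the multiplicative counterpart. From planar diagrams they derived equations for the spectral density of a product of two factors with finite moments, and they anticipated that the moment assumption could be removed. Their S transform comes in a left and a right version, depends on the phase of the spectral parameter, and is evaluated at different arguments for the two factors. It is therefore not multiplicative in the sense of \cite{V87}, and the lack of such a transform was noted again in \cite{BS}.

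A scalar solution is known for $R$-diagonal operators \cite{HL,HS,BNST}. For general bounded factors, operator-valued subordination gives an algorithm for the regularized Green's function \cite{BSTV,BMS,BSS}, with matrices whose size grows with the number of factors. The operator-valued S transform is multiplicative only in a twisted sense \cite{Dyk}. The closest recent work is that of Bousseyroux and Potters \cite{BP}. They obtain scalar S transforms outside the spectrum and a system of equations inside it. They describe as difficult the problem of expressing the Green's function of $AB$ through that of $A$ in the manner of the hermitian S transform.

In this paper we solve that problem. We show that self-energies of free factors compose like scatterers placed in series, that is, by Redheffer's star product \cite{Red}. We then show that all the scatterers in a product become reflectionless in a common family of bases, so that their transmission coefficients simply multiply. The second step is the main new idea. The first is a form of operator-valued subordination. It uses the $4\times4$ linearization of \cite{GJJN,BJN}, the expansion in centered resolvents of \cite{Haa,Leh}, and a positivity argument of the kind used for the Dyson equation in \cite{AEK}. We prove it in full, because our operators are unbounded and our spectral parameter has a singular imaginary part.

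Section \ref{Smain} states the results. Section \ref{Sone} brings the self-energy of a single operator to a normal form. Section \ref{Smult} proves the multiplication law, constructs the S transform and removes the regulator. Section \ref{Sex} contains examples, including those of \cite{BJN}.

\section{Main results \label{Smain}}

We work directly at $N=\infty$. An \emph{operator} is a closed densely defined operator affiliated with a von Neumann algebra with a faithful normal tracial state $\tau$. Operators form a $*$-algebra, in which a one-sided inverse is an inverse \cite{FK,HS}. They are \emph{free} if the von Neumann algebras they generate are free. A scalar factor only rescales a product, so all factors are assumed non-scalar. We write $|X|^2=X^*X$, and $k_A$ for the trace of the projection onto $\ker A$.

For $z\in\C$ and $\ep>0$, the \emph{Green's function} of $A$ is the pair
\begin{equation}
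G_A(z,\ep)=\tau\big[(|z-A|^2+\ep^2)^{-1}(z-A)^*\big],\qquad
F_A(z,\ep)=\ep\,\tau\big[(|z-A|^2+\ep^2)^{-1}\big].
\end{equation}
The $2\times2$ matrix of \cite{BJN} has diagonal entries $G,\bar G$ and off-diagonal entries $-iF$. The function $F_A$ determines the distribution of singular values of every shift $z-A$. If $\tau(\log^+|A|)<\infty$, the spectral distribution (Brown measure) of $A$ is the distributional limit of $\pi^{-1}\partial_{\bar z}G_A$ as $\ep\to0$ \cite{HS}. The quantity $C=\lim_{\ep\to0}F^2$ is the eigenvector correlator of \cite{JNNPZ}.

Uniformly bounded matrices which converge in $*$-moments become free after independent Haar rotations \cite{V91}. Our results thus describe their products in the order of limits used in \cite{BJN}, first $N\to\infty$ and then $\ep\to0$. We do not discuss the exchange of these limits.

We first change variables. Let $\D$ be the open unit disc. For $w,h\in\D$, $0<\theta<1$ and $r>0$ we always write
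\begin{equation}
\theta'=1-\theta,\qquad \beta=\theta+\theta'|w|^2,\qquad q=wh,\qquad
p=\frac q{1-q},\qquad P=\frac{1-|q|^2}{|1-q|^2}=1+2\re p .
\end{equation}
Put
\begin{equation}
K=\theta'|1-wrA|^2+\theta|rA-\bar w|^2,\qquad D=(1-|w|^2)K^{-1}.
\end{equation}
Let $\Lambda(A)$ be the set of all such quadruples $(w,h,\theta,r)$ for which
\begin{equation}\label{Lambda}
\tau(D)=r^2\tau(ADA^*),\qquad r\,\tau(AD)=\frac h{1-q}+\frac{\bar w}{1-\bar q}.
\end{equation}
This set is the graph of the Green's function in new coordinates.

\begin{proposition}\label{Pdict}
The map
\begin{equation}\label{zeps}
z=\frac{\bar w}{r\beta},\qquad \ep=\frac{\sqrt{\theta\theta'}\,(1-|w|^2)}{r\beta}
\end{equation}
is a bijection of $\Lambda(A)$ onto $\C\times(0,\infty)$ with a real-analytic inverse. On $\Lambda(A)$,
\begin{equation}\label{GF}
G_A(z,\ep)=r\left(\frac{\theta'w}{1-q}-\frac{\theta\bar h}{1-\bar q}\right),\qquad
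F_A(z,\ep)=r\sqrt{\theta\theta'}\,P .
\end{equation}
\end{proposition}

Passing from $(z,\ep,G,F)$ to $(w,h,\theta,r)$ only requires solving a quadratic equation (Lemma \ref{Lnormal}).

\begin{theorem}[Multiplication law]\label{Tlaw}
Let $A_1,\dots,A_n$ be free non-scalar operators. Then $M=A_1\cdots A_n$ is non-scalar. A point $(w,h,\theta,r)$ of $\D^2\times(0,1)\times(0,\infty)$ belongs to $\Lambda(M)$ if and only if there are points $(w_j,h_j,\theta,r_j)\in\Lambda(A_j)$, all with the same $\theta$, such that
\begin{equation}\label{law}
h=\prod_jh_j,\qquad r=\prod_jr_j,\qquad w_j=w\prod_{k\ne j}h_k .
\end{equation}
These points are unique.
\end{theorem}

By (\ref{law}), $w_jh_j=wh$. So $p$ and $\theta$ are shared by the factors and their product, while $h$ and $r$ multiply. This suggests taking $(p,\theta)$ as the argument of the S transform.

Call $A$ \emph{even} if $G_A(0,\ep)=0$ for all $\ep$. For bounded $A$ this means $\tau(A(A^*A)^k)=0$ for all $k\ge0$, which is much stronger than being centered. We shall see that for each $\theta\in I_A=(0,1-k_A)$ there is exactly one point $(0,h,\theta,r)$ in $\Lambda(A)$. Let $I_A^*$ be the set of $\theta\in I_A$ for which this point has $h\ne0$. If $A$ is not even, $I_A\setminus I_A^*$ is discrete. Near the point with $w=0$ and $\theta\in I_A^*$, the variables $(p,\theta)$ are coordinates on $\Lambda(A)$. The \emph{non-hermitian S transform} is the pair of real-analytic functions
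\begin{equation}
S_A(p,\theta)=\frac rh,\qquad W_A(p,\theta)=r^2 .
\end{equation}
We denote Voiculescu's transform by $S^V_A(p)=\frac{1+p}{p}\chi$, where $p=\tau[\chi A(1-\chi A)^{-1}]$.

\begin{theorem}[S transform]\label{TS}
Let $A$ and $B$ be free non-scalar operators.
\begin{itemize}
\item[(a)] If neither is even, then $AB$ is not even, and near every point $(0,\theta)$ with $\theta\in I_A^*\cap I_B^*$
\begin{equation}
S_{AB}=S_AS_B,\qquad W_{AB}=W_AW_B .
\end{equation}
\item[(b)] The germ of $(S_A,W_A)$ at any one point $(0,\theta)$, $\theta\in I_A^*$, determines the Green's function of $A$ for all $z$ and $\ep$.
\item[(c)] $W_A(0,\theta)=S^V_{A^*A}(-\theta)$. If $A$ is bounded and $\tau(A)\neq0$, the transform extends analytically to a neighborhood of $(0,0)$, and $S_A(p,0)=S_A^V(p)$.
\item[(d)] For fixed $A$, the Green's function of $AB$ determines that of $B$, for all non-scalar $B$ free from $A$, if and only if $A$ is not even.
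\end{itemize}
\end{theorem}

Part (d) explains the hypothesis in (a). Even factors cannot be cancelled, so no multiplicative encoding of Green's functions with values in a group can be defined for all operators. Theorem \ref{Tlaw} still applies to even factors.

The value $\ep=0$ corresponds to $|w|=1$. A \emph{bulk solution} at $z\ne0$ is a family $(w_j,h_j,\theta,r_j)\in\Lambda(A_j)$ which satisfies (\ref{law}) with $w=\bar z/|z|$ and $r=1/|z|$.

\begin{theorem}[The law at $\ep=0$]\label{Tzero}
Let $n\geq2$ in Theorem \ref{Tlaw}. There is a set $\mathcal E\ni0$, contained in the union of a countable set and a real algebraic curve, such that for $z\notin\mathcal E$ the following are equivalent:
\begin{itemize}
\item[(i)] there is a bulk solution at $z$;
\item[(ii)] along some sequence $\ep\to0$, $G_M(z,\ep)$ and $F_M(z,\ep)$ have finite limits, and the second limit is nonzero.
\end{itemize}
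In that case the bulk solution is unique, $G_M$ and $F_M$ extend real-analytically to a neighborhood of $(z,0)$, and
\begin{equation}\label{bulk}
zG_M(z,0)=1+p-\theta P,\qquad |z|^2C_M(z)=\theta(1-\theta)P^2 .
\end{equation}
\end{theorem}

When $p\ne0$, put $S_j=r_j/h_j$ and $W_j=r_j^2$. A bulk solution is then a family of points with common $(p,\theta)$ such that
\begin{equation}\label{two}
z=\frac{1+p}{p\,\prod_jS_j},\qquad \frac1{|z|^2}=\prod_jW_j .
\end{equation}
The first equation has the form of Voiculescu's formula, and the second that of the Haagerup--Larsen formula \cite{HL}. Theorem \ref{Tzero} gives no formula at points where the correlator is zero or infinite. The whole Brown measure is nevertheless obtained from Theorem \ref{Tlaw} by letting $\ep\to0$.

\section{Non-hermitian operators \label{Sone}}

\subsection{Preliminaries}

We use the hermitian form of the doubling trick. Write
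\begin{equation}
H_A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\mat zst=\begin{pmatrix}is&z\\ \bar z&it\end{pmatrix},\qquad\text{so that}\qquad
\mat zst^{-1}=\frac{\mat z{-t}{-s}}{|z|^2+st}.
\end{equation}
Let $\HH_+$ be the set of matrices $\mat zst$ with $s,t>0$. Let $\E$ denote $\tau$ applied entrywise. For $Z=\mat zst\in\HH_+$, the resolvent $(Z-H_A)^{-1}$ is bounded and analytic in $Z$. With $\ep=\sqrt{st}$ and $f=F_A/\ep$, block inversion gives
\begin{equation}\label{Gmat}
\GG_A(Z):=\E(Z-H_A)^{-1}=\mat{\bar G_A}{-tf}{-sf}.
\end{equation}
In particular $G_A$ and $F_A$ are real-analytic. The self-energy is
\begin{equation}\label{Sigma}
\Sigma_A(Z):=Z-\GG_A(Z)^{-1}=\mat{z-\bar G_A/d}{-ks}{-kt},\qquad d=|G_A|^2+F_A^2,\quad k=f/d-1 .
\end{equation}
The Cauchy--Schwarz inequality gives $|G_A|^2\le f(1-\ep^2f)$, with equality only for scalar $A$. Hence $k>0$.

\subsection{Normal form of the self-energy}

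To a $2\times2$ matrix $L$ we attach a linear relation between vectors $v_0=(x_0,y_0)$ and $v_1=(x_1,y_1)$:
\begin{equation}
[L]=\left\{(v_0,v_1):\ \begin{pmatrix}x_0\\y_1\end{pmatrix}=L\begin{pmatrix}y_0\\x_1\end{pmatrix}\right\}.
\end{equation}
For $L=H_A$ this would read $x_0=Ax_1$, $y_1=A^*y_0$, so products of operators correspond to compositions of relations. As usual, $[L][L']$ consists of the pairs $(v,v'')$ with $(v,v')\in[L]$ and $(v',v'')\in[L']$ for some $v'$, and $[L]^{-1}$ is $[L]$ with its pairs reversed.

A \emph{frame} $(\theta,\ell)\in(0,1)\times(0,\infty)$ is the system of coordinates $(\xi,\zeta)$ on $\C^2$ given by
\begin{equation}
x=\ell(\xi+\zeta),\qquad y=i\ell^{-1}(\theta'\zeta-\theta\xi).
\end{equation}
Use the frame $(\theta,\ell_0)$ for $v_0$ and $(\theta,\ell_1)$ for $v_1$, and consider the relations
\begin{equation}\label{diag}
[Z]=\{\xi_1=w\xi_0,\ \zeta_0=\bar w\zeta_1\},\qquad
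[\Sigma]=\{\xi_0=h\xi_1,\ \zeta_1=\bar h\zeta_0\}.
\end{equation}
Put $r=\ell_1/\ell_0$ and $\tilde\beta=\theta'+\theta|h|^2$. Solving for $x_0$ and $y_1$ shows that (\ref{diag}) is equivalent to
\begin{equation}\label{nf}
\begin{aligned}
Z&=\beta^{-1}\mat{\bar w/r}{\ell_0^2(1-|w|^2)}{\theta\theta'\ell_1^{-2}(1-|w|^2)},\\
\Sigma&=\tilde\beta^{-1}\mat{h/r}{-\ell_0^2(1-|h|^2)}{-\theta\theta'\ell_1^{-2}(1-|h|^2)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lnormal}
Let $Z=\mat zs{\gamma s}$ and $\Sigma=\mat\sigma{-u}{-\gamma u}$, where $\gamma,u>0$, $s\ge0$ and $(z,s)\neq(0,0)$. There is exactly one choice of $\theta,\ell_0,\ell_1$ and $w,h\in\C$ for which (\ref{nf}) holds, and it depends real-analytically on the data. It has $|h|<1$, and $|w|<1$ if $s>0$.
\end{lemma}

\begin{proof}
Let $\Pi(x)=r^{-2}(1+\theta'x/\ell_0^2)(1-\theta x/\ell_0^2)$. We have
\[
1+\theta'\frac{1-|w|^2}\beta=\frac1\beta,\qquad 1-\theta\frac{1-|w|^2}\beta=\frac{|w|^2}\beta,
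\]
and the same identities hold for $h,\tilde\beta$ with $\theta$ and $\theta'$ exchanged. Therefore (\ref{nf}) is equivalent to
\[
\gamma=\frac{\theta\theta'}{\ell_0^2\ell_1^2},\quad \Pi(s)=|z|^2,\quad \Pi(-u)=|\sigma|^2,\quad
\bar w=\frac{rz}{1+\theta's/\ell_0^2},\quad h=\frac{r\sigma}{1+\theta u/\ell_0^2}.
\]
The first three conditions say that
\[
\Pi(x)=\gamma(s-x)(x+u)+\frac{(x+u)|z|^2+(s-x)|\sigma|^2}{s+u}.
\]
The right side is a strictly concave quadratic which is positive at $0$, so it has one positive and one negative root. These must be $\ell_0^2/\theta$ and $-\ell_0^2/\theta'$, and the value at $0$ must be $r^{-2}$. This determines $\theta,\ell_0,r$, and then $w,h$. The bounds on $|w|$ and $|h|$ follow from (\ref{nf}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdict}]
Fix $(w,h,\theta,r)$ and any $\ell_0$. Define $z,\ep$ by (\ref{zeps}) and $Z,\Sigma$ by (\ref{nf}). Then $Z=\mat zst$ with $st=\ep^2$. We claim that
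\begin{equation}\label{equiv}
(w,h,\theta,r)\in\Lambda(A)\iff(\ref{GF})\text{ holds}\iff\Sigma_A(Z)=\Sigma .
\end{equation}

The identity $|\bar w\tilde\beta-h\beta|^2+\theta\theta'(1-|q|^2)^2=\beta\tilde\beta|1-q|^2$ gives
\[
(Z-\Sigma)^{-1}=\mat{r\Big(\frac{\theta'\bar w}{1-\bar q}-\frac{\theta h}{1-q}\Big)}{-\theta\theta'\ell_0^{-2}P}{-\ell_1^2P}.
\]
Comparison with (\ref{Gmat}) proves the second equivalence.

For the first, put $\alpha=\theta'+\theta|w|^2$. Then $\alpha\beta-|w|^2=\theta\theta'(1-|w|^2)^2$ and
\begin{equation}\label{K}
K=\alpha-wrA-\bar wrA^*+\beta r^2A^*A=\beta r^2(|z-A|^2+\ep^2).
\end{equation}
Thus $D^{1/2}$ and $AD^{1/2}$ are bounded, and
\[
\tau(D)=\frac{F_A}{r\sqrt{\theta\theta'}},\qquad
\beta r\,\tau(AD)=\bar w\,\tau(D)-(1-|w|^2)\frac{\bar G_A}r .
\]
Since
\[
\bar wP-(1-|w|^2)\Big(\frac{\theta'\bar w}{1-\bar q}-\frac{\theta h}{1-q}\Big)=\beta\Big(\frac h{1-q}+\frac{\bar w}{1-\bar q}\Big),
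\]
(\ref{GF}) is equivalent to $\tau(D)=P$ together with the second equation of (\ref{Lambda}). Given that second equation, the identity $\tau(D^{1/2}KD^{1/2})=1-|w|^2$ reads
\[
\alpha\big(\tau(D)-P\big)+\beta\big(r^2\tau(ADA^*)-P\big)=0 .
\]
So $\tau(D)=P$ is then equivalent to the first equation of (\ref{Lambda}). This proves (\ref{equiv}).

Exactly one value of $\ell_0$ makes $s=t$. The proposition now follows from Lemma \ref{Lnormal} applied to $Z=\mat z\ep\ep$ and $\Sigma_A(Z)$, which have the required form by (\ref{Sigma}).
\end{proof}

We record a consequence of (\ref{zeps}) and (\ref{GF}):
\begin{equation}\label{zG}
zG_A+\ep F_A=1+p-\theta P .
\end{equation}

\section{Multiplication law \label{Smult}}

\subsection{Preliminaries}

Let $A$ and $B$ be free and non-scalar. For $s,t,\delta\geq0$ consider the following matrices, acting on vectors $\psi=(\psi_1,\psi_2)=(y_0,x_1,y_1,x_2)$:
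\begin{equation}
\Omega=\begin{pmatrix}is&0&0&z\\0&i\delta&1&0\\0&1&i\delta&0\\ \bar z&0&0&it\end{pmatrix}
=\begin{pmatrix}\Omega_1&Y\\Y^*&\Omega_2\end{pmatrix},\qquad H=H_1\oplus H_2=H_A\oplus H_B .
\end{equation}
We seek $Z_1,Z_2\in\HH_+$ such that, with $\Sigma_1=\Sigma_A(Z_1)$ and $\Sigma_2=\Sigma_B(Z_2)$,
\begin{equation}\label{cav}
Z_1=\Omega_1-Y(\Omega_2-\Sigma_2)^{-1}Y^*,\qquad Z_2=\Omega_2-Y^*(\Omega_1-\Sigma_1)^{-1}Y .
\end{equation}
For $\delta=0$ and $Z=\mat zst$, these equations are equivalent to
\begin{equation}\label{cavrel}
[Z_1]=[Z][\Sigma_2]^{-1},\qquad [Z_2]=[\Sigma_1]^{-1}[Z].
\end{equation}
Indeed, after eliminating $y_2$, the conditions $(v_0,v_2)\in[Z]$ and $(v_1,v_2)\in[\Sigma_2]$ read $(x_0,y_1)^T=\Omega_1\psi_1+Y\psi_2$ and $Y^*\psi_1+(\Omega_2-\Sigma_2)\psi_2=0$. Eliminating $\psi_2$ gives the first equivalence. The second is obtained in the same way.

Suppose that (\ref{cav}) holds, and put $\Sigma=\Sigma_1\oplus\Sigma_2$. Since $\im(\Omega-\Sigma)>0$, the matrix $\G=(\Omega-\Sigma)^{-1}$ exists. By Schur's formula its diagonal blocks are
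\[
\GG_j=(Z_j-\Sigma_j)^{-1}=\E R_j,\qquad R_j=(Z_j-H_j)^{-1}.
\]
Let $\G_d$ and $\G_o$ be the block-diagonal and off-diagonal parts of $\G$. Define
\[
T_j=\GG_j^{-1}(R_j-\GG_j)\GG_j^{-1},\qquad T=T_1\oplus T_2,\qquad V=T\G_o .
\]
The entries of $T_1$ and $T_2$ are bounded and centered, and belong to the algebras of $A$ and $B$ respectively. From $H_j-\Sigma_j=\GG_j^{-1}-R_j^{-1}$ we get
\begin{equation}\label{Tmat}
(H_j-\Sigma_j)(1+\GG_jT_j)=T_j,\qquad\text{hence}\qquad(\Omega-H)(1+\G_dT)=\G^{-1}(1-\G_oT).
\end{equation}

The map $\LL(X)=\E[V^*XV]$ is a positive map on block-diagonal scalar matrices. Let $X^0=\bigoplus_j\GG_j^*(\im Z_j)\GG_j$, which is positive definite, and let $\Gamma=\im\Omega$. Take the expectation of $-\im R_j=R_j^*(\im Z_j)R_j$ and compare it with $-\im\GG_j=\GG_j^*\im(Z_j-\Sigma_j)\GG_j$. This gives $-\im\Sigma_j=\E[T_j^*X^0_jT_j]$. The diagonal blocks of $-\im\G=\G^*(\Gamma-\im\Sigma)\G$ then give
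\begin{equation}\label{ward}
X^0=\Delta+\LL(X^0),\qquad \Delta=(\G^*\Gamma\G)_d .
\end{equation}

\subsection{Composition of self-energies}

\begin{lemma}\label{Lexp}
Let $s,t>0$ and $\delta\geq0$. If (\ref{cav}) holds, then $\Omega-H$ has an inverse with entries in $L^2(\tau)$, and $\E(\Omega-H)^{-1}=\G$.
\end{lemma}

\begin{proof}
We first show that $\Delta+\LL(\Delta)$ is positive definite. This is clear for $\delta>0$, so let $\delta=0$. Suppose that a scalar vector $e$ in the first block satisfies
\[
0=e^*(\Delta+\LL(\Delta))e=|\Gamma^{1/2}\G e|^2+\|\Gamma^{1/2}\G Ve\|_2^2 .
\]
Then the vector of operators $\psi=\G(e+Ve)$ has $y_0=x_2=0$. Its second block is $(1+\GG_2T_2)\G_{21}e$, so (\ref{Tmat}) gives $H_B\psi_2=(\Omega\psi)_2$. This says $x_1=0$ and $B^*y_1=0$. Hence $\psi_1=0$, and the first block of $(\Omega-\Sigma)\psi=e+Ve$ gives $e=(0,y_1)$. Thus $y_1$ is a scalar, and it vanishes because $B\ne0$. So $e=0$. For $e$ in the second block, the same argument gives $y_1=0$, $Ax_1=0$ and $e=(x_1,0)$, so again $e=0$.

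Iterating (\ref{ward}) once, we obtain $\LL^2(X^0)\le(1-c)X^0$ for some $c>0$. So $\LL^k\to0$ exponentially. The nonzero blocks of $V^k$ are alternating products of centered elements, and freeness gives $\E[V^{*k}V^k]=\LL^k(1)$. Hence $\sum_k(\G_oT)^k$ converges in $L^2$ to an inverse of $1-\G_oT$. By (\ref{Tmat}),
\[
(\Omega-H)^{-1}=\G+\sum_{k\ge0}\G V^kT\G .
\]
Each term of the sum has zero expectation, again by freeness.
\end{proof}

\begin{proposition}\label{Pstar}
For every $Z\in\HH_+$, the equations (\ref{cavrel}) have exactly one solution $Z_1,Z_2\in\HH_+$. The operator $AB$ is non-scalar, and
\begin{equation}\label{star}
[\Sigma_{AB}(Z)]=[\Sigma_A(Z_1)]\,[\Sigma_B(Z_2)] .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Let $0<\delta\le\min(s,t)$. Write $\Omega_j-\Sigma_j=\mat{-\sigma_j}{a_j}{b_j}$ and $d_j=|\sigma_j|^2+a_jb_j$. Note that $a_1\geq s$ and $b_2\ge t$. Equations (\ref{cav}) read
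\begin{equation}\label{explicit}
Z_1=\mat{\frac{z\bar\sigma_2}{d_2}}{s+\frac{|z|^2a_2}{d_2}}{\delta+\frac{b_2}{d_2}},\qquad
Z_2=\mat{\frac{z\bar\sigma_1}{d_1}}{\delta+\frac{a_1}{d_1}}{t+\frac{|z|^2b_1}{d_1}} .
\end{equation}
The right sides have imaginary part at least $\delta$, and they are bounded because $\|(\Omega_j-\Sigma_j)^{-1}\|\le1/\delta$. Brouwer's theorem gives a solution. It suffices to show that these solutions stay in a compact subset of $\HH_+^2$ as $\delta\to0$.

Let $\RR_\delta=(\Omega-H)^{-1}$. This inverse also exists for $\delta=0$, because the Schur complement of the middle $2\times2$ block is then $Z-H_{AB}$. With $J_0=\operatorname{diag}(0,1,1,0)$ we have
\[
\RR_\delta=(1-i\delta\RR_\delta J_0)\RR_0,\qquad \|\delta\RR_\delta\|\le1 .
\]
It follows first that $\delta\RR_\delta\to0$ in measure, and then that $\RR_\delta\to\RR_0$ in measure.

If $e\in\C^4$ and $\psi=\RR_0e$ has $y_0=x_2=0$, then $e=(-Ax_1,y_1,x_1,-B^*y_1)$. As $A$ and $B$ are non-scalar, this forces $e=0$. By Lemma \ref{Lexp}, $-\im e^*\G e=\|\Gamma^{1/2}\RR_\delta e\|_2^2$. Fatou's lemma \cite{FK} and compactness of the unit sphere of $\C^4$ now give $-\im\G\ge c>0$ for all small $\delta$.

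Therefore $\|Z_j-\Sigma_j\|\le1/c$, and the positive matrices $\im Z_j$ and $-\im\Sigma_j$ are bounded. By (\ref{explicit}), $t/d_2$ and $s/d_1$ are bounded. Since $|\sigma_j|/d_j\le d_j^{-1/2}$, the matrices $Z_j$ are bounded. Hence so are $\Sigma_j$ and $d_j$. Using (\ref{explicit}) once more, we see that $\im Z_j$ is bounded below by a positive constant. A limit point solves (\ref{cav}) with $\delta=0$.

\emph{Uniqueness.} By Lemma \ref{Lexp}, every solution has $\Sigma=\Omega-(\E\RR_0)^{-1}$. This determines $Z_1$ and $Z_2$ through (\ref{cav}).

\emph{Composition.} The submatrix of $\RR_0$ with indices $1,4$ is $(Z-H_{AB})^{-1}$. The middle block of $\Omega-\Sigma$ has positive imaginary part, so $x_1$ and $y_1$ can be eliminated from $\Sigma\psi=(x_0,y_1,x_1,y_2)^T$. This gives a matrix $L$ with $[L]=[\Sigma_1][\Sigma_2]$, and the submatrix of $\G$ with indices $1,4$ is $(Z-L)^{-1}$. Lemma \ref{Lexp} shows that $L=\Sigma_{AB}(Z)$. Finally $\im(\bar y_0x_0+\bar x_2y_2)=\im\psi^*\Sigma\psi$, so $\im L<0$. The self-energy of a scalar is hermitian, so $AB$ is not a scalar.
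\end{proof}

\subsection{Scalar form of the multiplication law}

\begin{proof}[Proof of Theorem \ref{Tlaw}]
It suffices to treat $n=2$. The general case follows by induction, writing $M=A_1(A_2\cdots A_n)$.

Suppose first that points of $\Lambda(A)$ and $\Lambda(B)$ satisfying (\ref{law}) are given. Choose $\ell_0$, put $\ell_1=r_1\ell_0$ and $\ell_2=r_2\ell_1$, and use the frame $(\theta,\ell_j)$ for $v_j$. Define by (\ref{diag}) the pair $(Z_1,\Sigma_1)$ between $v_0$ and $v_1$, the pair $(Z_2,\Sigma_2)$ between $v_1$ and $v_2$, and $Z$ between $v_0$ and $v_2$. Diagonal relations compose by multiplication:
\begin{equation}\label{compose}
\begin{aligned}
{}[Z][\Sigma_2]^{-1}&=\{\xi_1=wh_2\xi_0,\ \zeta_0=\overline{wh_2}\,\zeta_1\},\\
[\Sigma_1]^{-1}[Z]&=\{\xi_2=wh_1\xi_1,\ \zeta_1=\overline{wh_1}\,\zeta_2\},\\
[\Sigma_1][\Sigma_2]&=\{\xi_0=h_1h_2\xi_2,\ \zeta_2=\overline{h_1h_2}\,\zeta_0\}.
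\end{aligned}
\end{equation}
By (\ref{equiv}), $\Sigma_1$ and $\Sigma_2$ are the self-energies at $Z_1$ and $Z_2$. By (\ref{law}) and (\ref{compose}), equations (\ref{cavrel}) hold. Then (\ref{star}) and (\ref{equiv}) give $(w,h,\theta,r)\in\Lambda(AB)$. The two points are unique, by the uniqueness in Proposition \ref{Pstar} and Lemma \ref{Lnormal}.

Conversely, let $(w,h,\theta,r)\in\Lambda(AB)$. Form $Z$ by (\ref{nf}), and take $Z_1,Z_2$ from Proposition \ref{Pstar}. Each of the pairs $(Z,\Sigma_{AB}(Z))$, $(Z_1,\Sigma_1)$ and $(Z_2,\Sigma_2)$ has a normal form by Lemma \ref{Lnormal}. We must show that their frames agree.

For a pair in the form (\ref{diag}), each of the loops $[\Sigma][Z]^{-1}$ and $[Z]^{-1}[\Sigma]$ equals
\[
\{(v,v'):\ \xi=q\xi',\ \zeta'=\bar q\zeta\},
\]
the first in the frame of $v_0$ and the second in the frame of $v_1$. As $|q|<1$, such a relation determines its frame. Indeed, the line $\zeta=0$ consists of the vectors $v$ such that $(\lambda v,v)$ is in the relation for some $|\lambda|<1$. The line $\xi=0$ is described in the same way with $(v,\lambda v)$. The slopes $y/x$ of these lines are $-i\theta/\ell^2$ and $i\theta'/\ell^2$, and they determine $\theta$ and $\ell$.

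Composition of relations is associative, so (\ref{cavrel}) and (\ref{star}) give
\[
[\Sigma_1][Z_1]^{-1}=[\Sigma_{AB}][Z]^{-1},\qquad
[Z_1]^{-1}[\Sigma_1]=[\Sigma_2][Z_2]^{-1},\qquad
[Z_2]^{-1}[\Sigma_2]=[Z]^{-1}[\Sigma_{AB}] .
\]
Hence the frames agree at $v_0$, at $v_1$ and at $v_2$. In particular the three values of $\theta$ coincide and $r=r_1r_2$. The remaining equations of (\ref{law}) follow from (\ref{compose}).
\end{proof}

\subsection{S transform}

At $w=0$, the equations (\ref{Lambda}) become
\begin{equation}\label{axis}
\tau\left[\frac{1-r^2A^*A}{\theta'+\theta r^2A^*A}\right]=0,\qquad
h=r\,\tau\big[A(\theta'+\theta r^2A^*A)^{-1}\big].
\end{equation}
The first expression has a negative derivative in $r$, and it decreases from $1/\theta'$ to $k_A/\theta'-(1-k_A)/\theta$. So it has a zero exactly when $\theta\in I_A$, and the zero is unique. At this zero $\tau(D)=r^2\tau(ADA^*)=1$, so $|h|<1$ by the Cauchy--Schwarz inequality.

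The first equation of (\ref{Lambda}) does not contain $h$, and at $w=0$ the second is solved for $h$. By the implicit function theorem, $\Lambda(A)$ is near this point the graph of real-analytic functions $h_A(w,\theta)$ and $r_A(w,\theta)$.

By Proposition \ref{Pdict}, the points with $w=0$ correspond to the half-line $z=0$, and there $G_A=-r\theta\bar h$. So $h_A(0,\cdot)$ vanishes identically if $A$ is even, and has isolated zeros otherwise. Since $p=h_A(0,\theta)w+O(|w|^2)$, the variables $(p,\theta)$ are local coordinates wherever $h_A(0,\theta)\ne0$. This justifies the definition of $S_A$ and $W_A$.

\begin{proof}[Proof of Theorem \ref{TS}]
(a) Let $(p,\theta)$ be close to $(0,\theta_0)$ with $\theta_0\in I_A^*\cap I_B^*$. Take the points of $\Lambda(A)$ and $\Lambda(B)$ with these coordinates, and put $w=q/(h_1h_2)$. Then $|w|<1$ and (\ref{law}) holds, so $(w,h_1h_2,\theta,r_1r_2)\in\Lambda(AB)$. This point depends continuously on $(p,\theta)$, and for $p=0$ it has $w=0$ and $h\ne0$. So it is the point which defines $S_{AB}(p,\theta)$ and $W_{AB}(p,\theta)$.

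(b) The formulas $r=\sqrt{W_A}$, $h=r/S_A$ and $w=q/h$ recover an open subset of $\Lambda(A)$. By Proposition \ref{Pdict} this gives $G_A$ and $F_A$ on an open set. Both are real-analytic on the connected set $\C\times(0,\infty)$.

(c) Put $\chi=-\theta r^2/\theta'$. At $w=0$, the identity $\tau(D)=1$ says that $\tau[\chi A^*A(1-\chi A^*A)^{-1}]=-\theta$. Hence $S^V_{A^*A}(-\theta)=r^2$.

If $A$ is bounded, the equations (\ref{Lambda}) are analytic near $w=\theta=0$. The implicit function theorem applies there as above, with $r=\tau(A^*A)^{-1/2}$ and $h=r\tau(A)\ne0$. Fix a small $w\neq0$ and let $\theta\to0$. Then $\ep\to0$ and $z\to1/(rw)$, a point outside the spectrum. So (\ref{zG}) gives $p=\tau[rwA(1-rwA)^{-1}]$, and $S_A^V(p)=rw/q=r/h$.

(d) Let $A$ not be even. Theorem \ref{Tlaw} at $w=0$ gives $I_{AB}=I_A\cap I_B$, so we can fix $\theta_0\in I_{AB}\cap I_A^*$. For $(w_2,\theta)$ near $(0,\theta_0)$, take the point of $\Lambda(A)$ with coordinates $\theta$ and $q=w_2h_B(w_2,\theta)$, and put $w=w_2/h_1$. The map $(w_2,\theta)\mapsto(w,\theta)$ is a local diffeomorphism. Theorem \ref{Tlaw} gives $h_{AB}(w,\theta)=h_1h_2$ and $r_{AB}(w,\theta)=r_1r_2$.

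Now $q=wh_{AB}(w,\theta)$ is known from the product, and it determines $h_1$ and $r_1$. Hence $w_2=wh_1$, $h_2=h_{AB}/h_1$ and $r_2=r_{AB}/r_1$ are known. This is an open subset of $\Lambda(B)$, and we conclude as in (b).

Let $A$ be even, and let $U$ be any unitary with $\tau(U)=0$ which is free from $A$. Then $(0,0,\theta,1)\in\Lambda(U)$. Theorem \ref{Tlaw} gives $(w,0,\theta,r_A(0,\theta))\in\Lambda(AU)$ for all $w\in\D$ and $\theta\in I_A$. As in (b), the Green's function of $AU$ does not depend on $U$. But a Haar unitary and a unitary with law $\frac12(\delta_1+\delta_{-1})$ have different Green's functions.
\end{proof}

\subsection{Removing the regulator}

We need a compactness statement and a non-degeneracy statement.

\begin{lemma}\label{Lcompact}
Consider points of $\Lambda(A)$ with $(w,\theta)$ in a compact subset of $\D\times(0,1)$. Then $r$ is bounded away from $0$, and $|h|$ is bounded away from $1$.
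\end{lemma}

\begin{proof}
Let $Q$ be the hermitian form $\tau[(\lambda+\mu rA)D(\lambda+\mu rA)^*]$ in $(\lambda,\mu)\in\C^2$. Both its diagonal entries equal $P$, and by (\ref{Lambda})
\[
\det Q=\frac{(1-|w|^2)(1-|h|^2)}{|1-q|^2}.
\]
By (\ref{K}), $K$ lies between two fixed positive multiples of $1+r^2A^*A$. So $Q$ is uniformly comparable to the form $Q_r$ obtained by replacing $D$ with $(1+r^2A^*A)^{-1}$.

The form $Q_r$ is positive definite and continuous in $r$. It tends to $\operatorname{diag}(1,0)$ as $r\to0$, and to $\operatorname{diag}(k_A,1-k_A)$ as $r\to\infty$. Equality of the diagonal entries of $Q$ excludes $r\to0$, and it excludes $r\to\infty$ if $k_A=0$. Thus $\det Q$ is bounded below. Since $|1-q|\ge1-|w|$, so is $1-|h|^2$.
\end{proof}

\begin{lemma}\label{Lsimple}
There is a set $\mathcal E$ as in Theorem \ref{Tzero} with the following property. If $z\notin\mathcal E$ and (\ref{cav}) holds with $s=t=\delta=0$, then every fixed point of $\LL$ is a multiple of $X^0$.
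\end{lemma}

\begin{proof}
Let $z\ne0$. By (\ref{ward}), $X^0$ is fixed. The fixed space is closed under adjoints. If it has dimension at least two, it therefore contains a nonzero singular matrix $X=X_1\oplus X_2\ge0$. The map $\LL$ exchanges the two blocks. If one block of $X$ were zero, or positive definite, the other would be too. So both blocks have rank one. Let $e_j$ span $\ker X_j$.

From $e_j^*\LL(X)e_j=0$ we get
\[
T_1\G_{12}e_2=e_1c_1,\qquad T_2\G_{21}e_1=e_2c_2,
\]
with bounded centered operators $c_1,c_2$. They are nonzero because $e_j^*\LL(X^0)e_j>0$, and hence they are non-scalar.

The components $y_0,x_1,y_1,x_2$ of $\psi(\lambda)=\G(\lambda_1e_1\oplus\lambda_2e_2)$ are linear forms in $\lambda\in\C^2$. By (\ref{Tmat}), $H_A\psi_1=Y\psi_2$ at $\lambda=(c_1,1)$, and $H_B\psi_2=Y^*\psi_1$ at $\lambda=(1,c_2)$. In particular
\begin{equation}\label{forms}
A\,x_1(c_1,1)=z\,x_2(c_1,1),\qquad B\,x_2(1,c_2)=x_1(1,c_2).
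\end{equation}
Also the hermitian form $\Phi(\lambda)=\im\psi_1^*Y\psi_2$ vanishes at both of these operator arguments.

The blocks $\G_{12}=\GG_1Y\Sigma_2^{-1}$ and $\G_{21}=\Sigma_2^{-1}Y^*\GG_1$ are invertible. So $\Phi(0,1)=\psi_1^*(\im\Sigma_1)\psi_1<0$ and $\Phi(1,0)=-\psi_2^*(\im\Sigma_2)\psi_2>0$. Thus $\{\Phi=0\}$ is a circle in the projective line. Completing the square shows that each $c_j$ is an affine function of an isometry, which is unitary in a finite algebra. Hence $c_1$ and $c_2$ are normal, and the spectral values of $(c_1:1)$ and $(1:c_2)$ lie on this circle.

Suppose that the forms $x_1,x_2$ are proportional. They are not both zero, since $\Phi\ne0$. Write $x_j=\gamma_jm$ with a nonzero form $m$. The operators $m(c_1,1)$ and $m(1,c_2)$ are nonzero. So (\ref{forms}) shows that $\gamma_1\gamma_2\ne0$, that $z\gamma_2/\gamma_1$ is an eigenvalue of $A$, and that $\gamma_1/\gamma_2$ is an eigenvalue of $B$. An operator has at most countably many eigenvalues, because the traces of the projections onto its eigenspaces sum to at most one. So $z$ lies in a fixed countable set.

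Suppose that $x_1,x_2$ are independent. Then $\mu=x_1/x_2$ is a M\"obius map. By (\ref{forms}), a vector killed by $x_2(1,c_2)$ is killed by $x_1(1,c_2)$, and hence by their linear combination $1$. So $x_2(1,c_2)$ is injective and $B=\mu(1:c_2)$. Likewise $A=z/\mu(c_1:1)$. Thus $A$ and $B$ are normal, and the spectrum of $B$ lies on one circle of the Riemann sphere together with all points $z/a$, for $a$ in the spectrum of $A$.

Fix, independently of $z$, distinct spectral points $a,a'$ of $A$ and $b,b'$ of $B$. The cross-ratio
\[
\frac{(z-ab)(z-a'b')}{(z-ab')(z-a'b)}
\]
must be real or infinite. It is a nonconstant function of $z$, because $(a-a')(b-b')\ne0$. So $z$ lies on a fixed real algebraic curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tzero}]
Since $|wh_1|<1$, Theorem \ref{Tlaw} puts bulk solutions for $A_1,\dots,A_n$ in bijection with those for $A=A_1$ and $B=A_2\cdots A_n$. So we may take $n=2$.

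Assume (ii), and let $Z=\mat z\ep\ep$. By (\ref{Sigma}), $\Sigma_M(Z)$ converges along the sequence to a matrix with negative imaginary part. By Lemma \ref{Lnormal}, the corresponding points of $\Lambda(M)$ converge to a limit with $w=\bar z/|z|$, $r=1/|z|$, $0<\theta<1$ and $|h|<1$.

Factor these points by Theorem \ref{Tlaw}, and pass to a subsequence along which $h_1$ and $h_2$ converge. One of the limits, say that of $h_2$, lies in $\D$. Then Lemma \ref{Lcompact} applies to $A$, since $w_1=wh_2$. It shows that the limit of $h_1$ lies in $\D$, so the lemma also applies to $B$. Thus $r_1$ and $r_2$ are bounded below. Their product converges, so they are also bounded above. A limit point is a bulk solution.

Assume (i), with $z\notin\mathcal E$. Regard
\begin{equation}\label{six}
w_1=wh_2,\qquad w_2=wh_1,\qquad\theta_1=\theta_2,\qquad r_1r_2=r
\end{equation}
as six real equations on the six-dimensional manifold $\Lambda(A)\times\Lambda(B)$, with parameters $w,r$. We claim that their Jacobian is nonsingular at the bulk solution.

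For any two quadruples, define $Z_j,\Sigma_j$ by (\ref{nf}) with $(\ell_0,\ell_1,\ell_2)=(1,r_1,r_1r_2)$. When $|w|=1$, (\ref{nf}) gives $Z=\mat z00$ for all $\theta$ and $\ell_0$. By (\ref{compose}), the matrix identities (\ref{cav}) with $s=t=\delta=0$ therefore hold whenever (\ref{six}) does. On the space of all pairs of quadruples, the equations (\ref{six}) have independent differentials. So a vector in the kernel of our Jacobian induces a solution $\dot Z=\dot Z_1\oplus\dot Z_2$ of the linearization of (\ref{cav}).

Put $\Xi=\G_d\dot Z\G_d$. Differentiating the self-energy gives $\dot\Sigma=-\E[T\Xi T]$, and the linearization reads
\[
\Xi=\G_o\E[T\Xi T]\G_o .
\]
With $J=\operatorname{diag}(1,-1,1,-1)$ we have $\G^*=-J\G J$ and $T^*=-JTJ$. So this equation says $\LL(J\Xi)=J\Xi$. By Lemma \ref{Lsimple}, its solutions form a line.

One solution comes from multiplying all $\ell_j$ by a common factor. If $Z_j=\mat{z_j}{s_j}{t_j}$, it is $\dot Z_j=\mat0{s_j}{-t_j}$. Its multiples leave $z_j$ and $\ep_j=\sqrt{s_jt_j}$ unchanged to first order. These are coordinates on $\Lambda(A)\times\Lambda(B)$, so the kernel is zero, as claimed.

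The implicit function theorem now continues the bulk solution analytically in $(w,r)$. Along this family, (\ref{zeps}) defines a local analytic diffeomorphism $(w,r)\mapsto(z,\ep)$. Indeed, on $|w|=1$ we have $z=\bar w/r$ and $\ep=0$, while $\partial\ep/\partial|w|\ne0$. For $\ep>0$ we have $|w|<1$, so Theorem \ref{Tlaw} applies and (\ref{GF}) gives $G_M$ and $F_M$. This proves the analytic extension and (ii). Formula (\ref{bulk}) follows from (\ref{GF}) and (\ref{zG}).

Finally, we have shown that every bulk solution is the limit, as $\ep\to0$, of the unique factorization at $(z,\ep)$. Hence there is only one.
\end{proof}

\section{Examples \label{Sex}}

\subsection{Unitary factors}

For a unitary $A$, the equations (\ref{Lambda}) give $r=1$ and $p=\tau[wA(1-wA)^{-1}]$, for every $\theta$. Theorem \ref{Tlaw} then reduces to the subordination equations for free multiplicative convolution on the circle \cite{Bia,BB}. The general law differs from them only by the additional pair of real variables $\theta,r$.

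\subsection{Ginibre--Girko and GUE factors}

Suppose that at least two of the factors are even. Then the points with $w_j=0$ solve (\ref{law}) for every $w$, with $h=0$ and $r^2=\prod_jS^V_{A_j^*A_j}(-\theta)$. Equations (\ref{bulk}) become $zG=1-\theta$ and $|z|^2C=\theta(1-\theta)$, where $r=1/|z|$. These are the single ring formulas of \cite{HL,BNST}; compare also \cite{BP}.

For two standard Ginibre--Girko or GUE factors, $r=1/(1-\theta)$. Hence
\begin{equation}
G=\frac{\bar z}{|z|},\qquad C=\frac{1-|z|}{|z|},\qquad 0<|z|<1 .
\end{equation}
The first formula agrees with \cite{BJN}. The matrix $\GG_M$ found there is diagonal, whereas $C\ne0$. So the law of \cite{BJN} gives the correct density in this example, but not the off-diagonal part of the Green's function of the product. That part is needed if the law is to be iterated.

\subsection{Products of shifted Ginibre--Girko matrices}

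Let $A=1+\sqrt\kappa\,X$ with $X$ standard circular. In the notation of (\ref{Gmat}), its self-energy is $\mat1{-\kappa sf}{-\kappa tf}$ \cite{JNPZ,BSS}. Since $sf=\ell_1^2P$, comparison with (\ref{nf}) gives $h=r\tilde\beta$ and $1-h^2=\kappa r^2P\tilde\beta$. In terms of $S=r/h>0$ and $W=r^2$, the set $\Lambda(A)$ is therefore described by
\begin{equation}\label{ginS}
S=1+\kappa\theta PW,\qquad \frac WS=1-\kappa\theta'PW .
\end{equation}
Together with (\ref{two}), this treats any number of such factors with arbitrary variances.

Take $n\ge2$ factors with the same variance, and look for a bulk solution with all $h_j=e^{-\gamma}$, $\gamma>0$. Write $z=\varrho^ne^{i\phi}$. Then $W=\varrho^{-2}$, $S=e^\gamma/\varrho$ and $q=e^{-n\gamma-i\phi}$. The difference of the two equations (\ref{ginS}) is
\begin{equation}\label{gamma}
\frac{2\varrho\sinh\gamma}\kappa=\frac{\sinh n\gamma}{\cosh n\gamma-\cos\phi}.
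\end{equation}
The condition $0<\theta<1$ means $e^{-\gamma}<\varrho<e^\gamma$. Wherever such a $\gamma$ exists and $z\notin\mathcal E$, Theorem \ref{Tzero} gives
\begin{equation}
zG=\frac1{1-e^{-n\gamma-i\phi}}-\frac{\varrho(e^\gamma-\varrho)}\kappa,\qquad
|z|^2C=\frac{\varrho^2}{\kappa^2}\big(2\varrho\cosh\gamma-1-\varrho^2\big).
\end{equation}
For $n=2$ and $\kappa=1$, equation (\ref{gamma}) is quadratic in $\cosh\gamma$, and
\begin{equation}
C=\frac{\sqrt{1+8|z|(1+\cos\phi)}-1-2|z|}{2|z|}.
\end{equation}
This is positive exactly for $0<|z|<1+2\cos\phi$, the region bounded by the Pascal lima\c con of \cite{GJJN,BJN}.

\section{Summary}

In the coordinates $(w,h,\theta,r)$, the quaternionic Green's function obeys a scalar multiplication law, for any number of free factors and with no condition on their moments. The variables $p$ and $\theta$ are common to all factors, and $h$ and $r$ multiply. This gives an exactly multiplicative S transform for every operator which can be cancelled from a free product. Voiculescu's transforms of $A$ and of $A^*A$ are its restrictions to $\theta=0$ and $p=0$. Where the eigenvector correlator is finite and nonzero, and outside an explicit null set, the same equations hold at $\ep=0$ and give the density and the correlator of the product.

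\end{document}
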